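\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,mathtools,esint}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\Leb}{\leb^{2n+1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ceq}{\coloneqq}
\newcommand{\sbv}{\operatorname{SBV}}
\newcommand{\bv}{\operatorname{BV}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ap}{\mathrm{ap}}

\title[A short proof of the BMO formula in Heisenberg groups]{A short proof of the BMO-type formula for SBV functions in Heisenberg groups}
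\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26B30, 53C17, 49Q15.}
\keywords{Special functions with bounded variation, mean oscillation, Heisenberg groups, blow-up.}

\begin{document}

\begin{abstract}
We give a short proof of the BMO-type formula of Di Marco, Don and Vittone for SBV functions in Heisenberg groups. It uses no approximation in SBV and no structure theory of the jump set.
\end{abstract}

\maketitle

\section{Introduction}

Following work of J.~Bourgain, H.~Brezis and P.~Mironescu~\cite{bbm}, L.~Ambrosio, J.~Bourgain, H.~Brezis and A.~Figalli~\cite{abbf} proposed to measure the variation of a function $u$ on $\R^n$ by adding up its mean oscillations over disjoint, arbitrarily oriented cubes of side $r$. They conjectured that, for $u\in\sbv$, the supremum of these sums, multiplied by $r^{n-1}$, converges as $r\to0$ to one quarter of the absolutely continuous variation of $u$ plus one half of its jump variation. This was established in~\cite{fms} for functions with a sufficiently regular jump set, and then in~\cite{dpfp} in general, by approximation.

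M.~Di Marco, S.~Don and D.~Vittone~\cite{ddv} recently obtained the analogous formula in the Heisenberg group $\H^n$. For an open set $\Omega\subseteq\H^n$ and $u\in L^1(\Omega)$, their functional is
\[
k_r(u)\ceq r^{2n+1}\sup_{\mathcal G_r}\sum_{\Q\in\mathcal G_r}\fint_\Q\Big|u-\fint_\Q u\Big|\,d\Leb,
\]
where $\mathcal G_r$ is any disjoint family of \emph{Heisenberg $r$-cubes} inside $\Omega$. Let $D^\ap_\H u$ denote the approximate horizontal gradient of $u$, and let $D^j_\H u$ be the part of the horizontal derivative $D_\H u$ carried by the jump set $\J_u$; see Section~\ref{sec_prel}. Our purpose is to give a simpler proof of their theorem.

\begin{teo}[{\cite[Theorem 1.1]{ddv}}]\label{teo_main}
For every open set $\Omega\subseteq\H^n$ and every $u\in\sbv_\H(\Omega)$,
\[
\lim_{r\to0}k_r(u)=\frac14\int_\Omega|D^\ap_\H u|\,d\Leb+\frac12|D^j_\H u|(\J_u).
\]
\end{teo}

The proof in~\cite{ddv} first applies the approximation theorem of~\cite{sbvx} to reduce to functions that are smooth off a compact piece of an intrinsic $C^1$ hypersurface. It then treats the smooth part and the jump part separately. The lower bound for the jump part requires a packing of cubes along intrinsic graphs, which relies on the implicit function theorem, the area formula, the little H\"older continuity of the parametrizations and a representation formula for $D_\H^ju$.

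None of these tools is used here. We start from the fact that, at $|D_\H u|$-almost every point, $u$ blows up in $L^1_\loc$ to an affine function or to a step function; at jump points this is just the definition. Each of the two bounds is then one application of Fatou's lemma, which handles both kinds of points at once. For the lower bound we tile $\H^n$ by cubes of side $r/\ve$, optimize inside each tile, and average over the translates of the tiling. Cubes in different tiles are automatically disjoint, so the only packing to be exhibited is the lattice packing for the blow-up itself. Besides standard facts, we quote only the almost everywhere approximate differentiability of $\bv_\H$ functions (Theorem~\ref{teo_diff}) and the two Euclidean inequalities~\eqref{eq_euclid} that give the constants $\frac14$ and $\frac12$. These are also inputs of~\cite{ddv}.

Several ideas come from earlier work. The blow-up method goes back to~\cite{fm}, and it was used in~\cite{abd1} to obtain the Euclidean lower bound with constant $\frac14$. The function $P_r$ in our upper bound is a variant of the local Poincar\'e constants of A.~Arroyo-Rabasa, P.~Bonicatto and G.~Del Nin~\cite{abd2}, who compute them by blow-up in order to study a Euclidean functional in which the cubes may have different sizes. The compactness argument that estimates $P_r$ is a pointwise version of the one in~\cite[Lemma 3.3\,(vii)]{ddv}. Averaging over the translates of a lattice is a classical device, which appears in~\cite[Lemma 3.3\,(viii)]{ddv} on the domain of an intrinsic graph.
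\medskip

\textbf{Structure of the paper.} Section~\ref{sec_prel} fixes the notation and states the results we quote. Section~\ref{sec_models} deals with blow-ups and with the Poincar\'e inequality on cubes. The two bounds are proved in Section~\ref{sec_proof}.

\section{Notation and preliminary results}\label{sec_prel}

\subsection{Heisenberg groups}
We write points of $\H^n=\R^{2n}\times\R$ as $(z,t)$, with $z=(x,y)\in\R^n\times\R^n$. The group law and the dilations are
\[
(z,t)\cdot(z',t')\ceq(z+z',t+t'+2\omega(z,z')),\qquad \delta_r(z,t)\ceq(rz,r^2t),
\]
where $\omega(z,z')\ceq\langle x',y\rangle-\langle x,y'\rangle$. The Lebesgue measure $\Leb$ is preserved by left translations, right translations and the inversion $p\mapsto p^{-1}=-p$, while $\delta_r$ multiplies it by $r^{2n+2}$. Integrals are taken with respect to Lebesgue measure unless otherwise indicated. The horizontal gradient is $\nabla_\H\ceq(X_1,\dots,X_n,Y_1,\dots,Y_n)$, where $X_j\ceq\partial_{x_j}+2y_j\partial_t$ and $Y_j\ceq\partial_{y_j}-2x_j\partial_t$. Open Carnot--Carath\'eodory balls are denoted by $B(p,r)$.

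\subsection{Functions with bounded variation in Heisenberg groups}
The space $\bv_\H(\Omega)$ consists of the functions $u\in L^1(\Omega)$ whose distributional horizontal gradient is a finite $\R^{2n}$-valued measure $D_\H u$. We write $(u)_E$ for the mean of $u$ on $E$, and we use three standard facts.
\begin{itemize}
\item For $A$ open, $u\mapsto|D_\H u|(A)$ is lower semicontinuous under $L^1_\loc(A)$ convergence.
\item Each $u\in\bv_\H(A)$ is the $L^1(A)$ limit of functions $u_j\in C^\infty(A)$ with $\int_A|\nabla_\H u_j|\to|D_\H u|(A)$, see~\cite{fssc}.
\item If $u$ is smooth near the closure of a ball $B=B(p,r)$, then $\int_B|u-(u)_B|\le c(n)\,r\int_B|\nabla_\H u|$, see~\cite{jerison} and~\cite[Section 11]{hk}.
\end{itemize}

\begin{defi}\label{def_points}
For $q\in\Omega$ and $s>0$ put $u_{q,s}(w)\ceq u(q\cdot\delta_sw)$. The function $u$ is \emph{approximately differentiable} at $q$, with $D^\ap_\H u(q)=\xi\in\R^{2n}$, if for some $c\in\R$
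\[
s^{-1}(u_{q,s}-c)\to\langle\xi,z\rangle\qquad\text{in $L^1_\loc(\H^n)$ as $s\to0$.}
\]
The point $q$ belongs to the \emph{jump set} $\J_u$ if, for some $\nu\in\mathbb S^{2n-1}$ and some real numbers $u^+>u^-$,
\[
u_{q,s}\to u^-+(u^+-u^-)\chi_{\{\langle\nu,z\rangle>0\}}\qquad\text{in $L^1_\loc(\H^n)$ as $s\to0$.}
\]
\end{defi}

These are the definitions of~\cite{dv,ddv} after a change of variables. (Approximate differentiability is phrased there with a $C^1_\H$ comparison function, which may be replaced by its linear part by~\cite[Proposition 2.13]{dv}.) The set $\J_u$ is Borel~\cite{dv}, and $D^j_\H u$ is the restriction to $\J_u$ of the singular part of $D_\H u$. A function $u\in\bv_\H(\Omega)$ belongs to $\sbv_\H(\Omega)$ if $D^j_\H u$ is the whole singular part.

\begin{teo}[{\cite{am}; see also \cite[Theorem 1.1]{dv}}]\label{teo_diff}
Every $u\in\bv_\H(\Omega)$ is approximately differentiable $\Leb$-a.e., and the absolutely continuous part of $D_\H u$ is $D^\ap_\H u\,\Leb$.
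\end{teo}

\subsection{Heisenberg cubes}
Let $\C_H\ceq(-\frac12,\frac12)^{2n}$ and $\C\ceq\C_H\times(-\frac12,\frac12)$. For $p\in\H^n$, $r>0$ and a unitary map $U\in U(n)$ of $\R^{2n}\equiv\mathbb C^n$, let $T_{p,r,U}(z,t)\ceq p\cdot\delta_r(Uz,t)$. These maps are affine and form a group.

\begin{defi}
A \emph{Heisenberg $r$-cube} (briefly, an \emph{$r$-cube}) with center $p$ is a set $\Q=T_{p,r,U}(\C)$. For such a cube and for an open set $A$ we put
\[
\osc(u,\Q)\ceq r^{2n+1}\fint_\Q|u-(u)_\Q|,\qquad k_r(u,A)\ceq\sup_{\mathcal G}\sum_{\Q\in\mathcal G}\osc(u,\Q),
\]
where $\mathcal G$ runs over the disjoint families of $r$-cubes contained in $A$. Finite families give the same supremum, and $k_r(u)=k_r(u,\Omega)$.
\end{defi}

A map $T=T_{p,s,U}$ sends $r$-cubes to $sr$-cubes, and $\nabla_\H(u\circ T)=sU^{-1}(\nabla_\H u)\circ T$. Hence
\begin{equation}\label{eq_scaling}
\osc(u,T(\Q))=s^{2n+1}\osc(u\circ T,\Q),\qquad|D_\H u|(T(A))=s^{2n+1}|D_\H(u\circ T)|(A).
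\end{equation}

\begin{rem}\label{rem_tiling}
Let $\gamma=(\gamma',\gamma'')\in\Z^{2n}\times\Z$. Then $(z,t)\in\gamma\cdot\C$ exactly when $z-\gamma'\in\C_H$ and $|t-2\omega(\gamma',z)-\gamma''|<\frac12$. So the cubes $\gamma\cdot\C$ are disjoint, and they cover $\H^n$ outside countably many hyperplanes, none of which is $\{x_1=0\}$. Since $\C^{-1}=\C$, inversion shows that the sets $\C\cdot\gamma$ also tile $\H^n$ up to a null set. Therefore, for Borel $F\ge0$ and $s>0$,
\begin{equation}\label{eq_unfold}
\int_{\H^n}F(p)\,dp=s^{2n+2}\int_\C\ \sum_{\gamma\in\Z^{2n+1}}F(\delta_s(w\cdot\gamma))\,dw.
\end{equation}
\end{rem}

Finally, for every $\nu\in\mathbb S^{2n-1}$ and every half-space $E\subset\R^{2n}$, with $\lambda\ceq\leb^{2n}(E\cap\C_H)$, one has the Euclidean inequalities
\begin{equation}\label{eq_euclid}
\int_{\C_H}|\langle\nu,z\rangle|\,dz\le\frac14,\qquad 2\lambda(1-\lambda)\le\frac12|D\chi_E|(\C_H).
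\end{equation}
The first is~\cite[Lemma 3.1]{fms}. The second is a case of Hadwiger's relative isoperimetric inequality in the cube~\cite{hadwiger}; see also~\cite[Appendix]{abbf}.

\section{Model functions and blow-ups}\label{sec_models}

\begin{defi}
Let $\ell(z,t)=\langle\nu,z\rangle-\tau$ with $\nu\in\mathbb S^{2n-1}$ and $\tau\in\R$, and let $a>0$, $b\in\R$. We call $v$ a \emph{model function} if either $v=a\ell+b$, in which case we set $\theta_v\ceq\frac14$, or $v=a\chi_{\{\ell>0\}}+b$, in which case we set $\theta_v\ceq\frac12$.
\end{defi}

Composing with a map $T_{p,r,U}$ turns a model function into one of the same kind. Since $v$ does not depend on $t$, the measure $D_\H v$ is the product of the Euclidean derivative of $v$ in $z$ with $\leb^1$. In particular $D_\H v=\nu|D_\H v|$.

\begin{lem}\label{lem_model}
Let $v$ be a model function.
\begin{enumerate}
\item[(i)] Every Heisenberg cube $\Q$ satisfies $\osc(v,\Q)\le\theta_v|D_\H v|(\Q)$.
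\item[(ii)] For every $\ve>0$ there is a disjoint family of $\ve$-cubes that covers $|D_\H v|$-almost all of $\H^n$ and whose members all give equality in {\rm(i)}.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By~\eqref{eq_scaling} we may take $\Q=\C$, and then the claim is~\eqref{eq_euclid}.

(ii) Choose $U\in U(n)$ with $Ue_1=\nu$ and compose $v$ with $T_{(\tau\nu,0),\ve,U}$. After normalizing $a$ and $b$, this reduces us to $\ve=1$ and $v=x_1$ or $v=\chi_{\{x_1>0\}}$. By Remark~\ref{rem_tiling} the cubes $\Q=\gamma\cdot\C$, $\gamma\in\Z^{2n+1}$, cover $|D_\H v|$-almost everything. In the first case the pair $(\osc(v,\Q),|D_\H v|(\Q))$ equals $(\frac14,1)$. In the second it equals $(\frac12,1)$ if $\gamma_1=0$, and $(0,0)$ otherwise.
\end{proof}

For $u\in\sbv_\H(\Omega)$ we write $\mu\ceq|D_\H u|$, extended by zero outside $\Omega$, and we set $\theta\ceq\frac12$ on $\J_u$ and $\theta\ceq\frac14$ on $\Omega\setminus\J_u$.

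\begin{lem}\label{lem_blowup}
The right-hand side in Theorem~\ref{teo_main} equals $\int_\Omega\theta\,d\mu$. Moreover, for $\mu$-a.e.\ $q\in\Omega$ there are a model function $v$ and numbers $c\in\R$, $\lambda_s>0$ such that
\begin{equation}\label{eq_blowup}
\theta_v=\theta(q),\qquad0\in\spt|D_\H v|,\qquad\lambda_s(u_{q,s}-c)\to v\quad\text{in $L^1_\loc(\H^n)$ as $s\to0$.}
\end{equation}
\end{lem}

\begin{proof}
A point of approximate differentiability is not a jump point. Thus Theorem~\ref{teo_diff} gives $\Leb(\J_u)=0$ and $\mu=|D^\ap_\H u|\Leb+|D^j_\H u|$, which proves the first claim. It also follows that $\mu$-a.e.\ point is either a point of approximate differentiability with nonzero gradient or a jump point. At such points~\eqref{eq_blowup} is Definition~\ref{def_points}, with $\lambda_s=1/s$ and $\lambda_s=1$ respectively.
\end{proof}

The upper bound also needs a Poincar\'e inequality on cubes, with any constant. This is known: in~\cite{ddv} it is deduced from the fact that $\C$ is a John domain. We include a direct proof.

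\begin{lem}\label{lem_poincare}
There is $C_P=C_P(n)$ such that $\osc(u,\Q)\le C_P|D_\H u|(\Q)$ for every Heisenberg cube $\Q$ and every $u\in\bv_\H(\Q)$.
\end{lem}

\begin{proof}
By~\eqref{eq_scaling} and smooth approximation we may assume $\Q=\C$ and $u\in C^\infty(\C)$. Put $I\ceq\int_\C|\nabla_\H u|$, $\rho\ceq\frac1{16n}$ and
\[
E_0\ceq\C,\qquad E_1\ceq\C\cap\{|z|>\rho\},\qquad E_2\ceq\{|z|\le2\rho,\ |t|\le\tfrac12-\rho^2\}.
\]
The constants $c_i>0$ below depend only on $n$. Cover the compact connected set $E_2$ by finitely many balls, centered in $E_2$ and compactly contained in $\C$. By the Poincar\'e inequality on balls, the means of $u$ on two overlapping balls differ by at most $c_1I$. Hence $\int_{E_2}|u-m|\le c_2I$, where $m$ is any one of these means.

We now move from $E_0$ to $E_2$ in two horizontal steps. Given $p=(z,t)\in\C$, let $\sigma=\pm1$ satisfy $\sigma t=|t|$, and consider the points $z'\in\R^{2n}$ with
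\[
\rho<|z'|<2\rho,\qquad\sigma\,\omega(z,z')\le-\tfrac12|z||z'|.
\]
They form a set of measure at least $c_3$, because $\omega(z,\cdot)$ is a linear form of norm $|z|$. Put $\zeta\ceq z'-z$. Since $|z|<n$, we have $|\zeta|<2n$, and $p\cdot(\zeta,0)=(z',t')$ with
\[
-\tfrac14\le\sigma t'=|t|+2\sigma\,\omega(z,z')<\tfrac12-\rho|z|.
\]
So, for $i=0,1$, if $p\in E_i$ then $p\cdot(\zeta,0)\in E_{i+1}$ for all these $\zeta$.

For fixed $\zeta$, the curves $s\mapsto p\cdot(s\zeta,0)$ are straight lines along which $u$ has derivative $\langle\nabla_\H u,\zeta\rangle$. As $\C$ is convex and right translations preserve measure, the integral of $|u(p)-u(p\cdot(\zeta,0))|$ over $\{p\in\C:p\cdot(\zeta,0)\in\C\}$ is at most $|\zeta|I$. Therefore, for $i=0,1$,
\[
c_3\int_{E_i}|u-m|\le\int_{|\zeta|<2n}\int_{\{p\in\C:\,p\cdot(\zeta,0)\in E_{i+1}\}}|u(p)-m|\,dp\,d\zeta\le c_4\Big(I+\int_{E_{i+1}}|u-m|\Big).
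\]
It follows that $\osc(u,\C)\le2\int_\C|u-m|\le C_PI$.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{teo_main}}{1.1}}\label{sec_proof}

Fix an open set $\Omega\subseteq\H^n$ and $u\in\sbv_\H(\Omega)$. In view of Lemma~\ref{lem_blowup}, Theorem~\ref{teo_main} is the combination of Theorems~\ref{teo_upper} and~\ref{teo_lower} below.

\subsection{Proof of the upper bound}

\begin{teo}\label{teo_upper}
We have $\limsup_{r\to0}k_r(u)\le\int_\Omega\theta\,d\mu$.
\end{teo}

\begin{proof}
Fix $\eta>0$, and choose $R$ so that $B(0,R)$ contains the closure of every $1$-cube centered at $0$. For an $r$-cube $\Q$ with center $p$ let $\widehat\Q\ceq B(p,Rr)\supset\overline\Q$. If $q\in\widehat\Q$, then $\Q\subset B(q,2Rr)$. Comparing volumes, we see that for a disjoint family of $r$-cubes no point lies in more than $N\ceq\Leb(B(0,2R))$ of the balls $\widehat\Q$.

For $q\in\Omega$ define, with the convention $\sup\emptyset=0$,
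\[
P_r(q)\ceq\sup\bigg\{\frac{\big(\osc(u,\Q)-\eta\mu(\widehat\Q)\big)^+}{\mu(\Q)}:\ \Q\text{ an $r$-cube},\ q\in\Q\subseteq\Omega,\ \mu(\Q)>0\bigg\}.
\]
This function is lower semicontinuous because cubes are open. By Lemma~\ref{lem_poincare} we have $P_r\le C_P$, and $\osc(u,\Q)=0$ whenever $\mu(\Q)=0$. Thus every $r$-cube $\Q\subseteq\Omega$ satisfies $\osc(u,\Q)\le\int_\Q P_r\,d\mu+\eta\mu(\widehat\Q)$, and summing gives
\begin{equation}\label{eq_upper}
k_r(u)\le\int_\Omega P_r\,d\mu+\eta N\mu(\Omega).
\end{equation}

We claim that, if $q$ satisfies~\eqref{eq_blowup}, then $P_r(q)\le\theta(q)$ for all small $r$. Otherwise, by~\eqref{eq_scaling}, there are $r_j\to0$ and $1$-cubes $\Q_j=T_{p_j,1,U_j}(\C)$ containing $0$ such that the functions $v_j\ceq\lambda_{r_j}(u_{q,r_j}-c)$ satisfy
\[
\osc(v_j,\Q_j)>\theta_v|D_\H v_j|(\Q_j)+\eta|D_\H v_j|(\widehat\Q_j).
\]
The centers $p_j$ are bounded, so along a subsequence $(p_j,U_j)\to(p,U)$. Let $\Q\ceq T_{p,1,U}(\C)$. Then $\chi_{\Q_j}\to\chi_\Q$ a.e., and each compact subset of $\Q$ (resp.\ $\widehat\Q$) is eventually contained in $\Q_j$ (resp.\ $\widehat\Q_j$). Since $v_j\to v$ in $L^1_\loc$, the oscillations converge, and lower semicontinuity of the variation yields
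\[
\osc(v,\Q)\ge\theta_v|D_\H v|(\Q)+\eta|D_\H v|(\widehat\Q).
\]
The last term is positive, because $0\in\overline\Q\subset\widehat\Q$ and $0\in\spt|D_\H v|$. This contradicts Lemma~\ref{lem_model}\,(i) and proves the claim.

Fatou's lemma for $C_P-P_r$ and~\eqref{eq_upper} now give $\limsup_{r\to0}k_r(u)\le\int_\Omega\theta\,d\mu+\eta N\mu(\Omega)$. Let $\eta\to0$.
\end{proof}

\subsection{Proof of the lower bound}

The convergence in~\eqref{eq_blowup} gives no upper bound on total variations. We therefore compare oscillations with a mollification of $D_\H u$, which is continuous under $L^1$ convergence and loses no mass in the limit.

\begin{teo}\label{teo_lower}
We have $\liminf_{r\to0}k_r(u)\ge\int_\Omega\theta\,d\mu$.
\end{teo}

\begin{proof}
Fix $\vp\in C_c^\infty(\C)$ with $0\le\vp\le1$ and put $m\ceq\int_\C\vp$. Fix $\ve>0$ so small that every $\ve$-cube meeting $\spt\vp$ is contained in $\C$.

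\emph{Step 1: a quotient on the unit cube.} For $f\in L^1(\C)$ define
\[
V(f)\ceq\Big|\int_\C f\,\nabla_\H\vp\Big|,\qquad G(f)\ceq\min\Big\{1,\frac{k_\ve(f,\C)}{V(f)}\Big\},
\]
with $G(f)\ceq0$ if $V(f)=0$. On $L^1(\C)$ the functional $V$ is continuous and $k_\ve(\cdot,\C)$ is a supremum of continuous functionals, so $G$ is lower semicontinuous. Also $G(\lambda(f-c))=G(f)$ for $\lambda>0$ and $c\in\R$.

Let $v$ be a model function. Since $D_\H v=\nu|D_\H v|$, we have $V(v)=\int\vp\,d|D_\H v|$. The cubes of Lemma~\ref{lem_model}\,(ii) that meet $\spt\vp$ show that $k_\ve(v,\C)\ge\theta_v|D_\H v|(\spt\vp)\ge\theta_vV(v)$. Hence
\begin{equation}\label{eq_G}
G(v)\ge\theta_v\qquad\text{if $\vp>0$ at some point of $\spt|D_\H v|$.}
\end{equation}

\emph{Step 2: mollification.} For $s>0$ consider the open set $\Omega_s\ceq\{p:p\cdot\delta_s\overline\C\subset\Omega\}$. For a finite scalar or vector measure $\sigma$ on $\Omega$ put
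\[
M_s\sigma(p)\ceq s^{-2n-2}\int_\Omega\vp\big(\delta_{1/s}(p^{-1}\cdot q)\big)\,d\sigma(q).
\]
Fubini's theorem and the substitution $p=q\cdot\delta_sw^{-1}$ give, for every bounded Borel function $h$,
\begin{equation}\label{eq_fubini}
\int_{\H^n}h\,M_s\sigma=\int_\Omega\int_\C\vp(w)\,h(q\cdot\delta_sw^{-1})\,dw\,d\sigma(q).
\end{equation}
Clearly $|M_sD_\H u|\le M_s\mu$, and $\int_{\H^n}M_s\mu=m\mu(\Omega)$. On the other hand, any $\psi\in C_c(\Omega;\R^{2n})$ with $|\psi|\le1$ is supported in $\Omega_s$ for small $s$. By~\eqref{eq_fubini} and dominated convergence,
\[
\liminf_{s\to0}\int_{\Omega_s}|M_sD_\H u|\ge\lim_{s\to0}\int_{\H^n}\langle\psi,M_sD_\H u\rangle=m\int_\Omega\langle\psi,dD_\H u\rangle.
\]
The supremum of the right-hand side over $\psi$ is $m\mu(\Omega)$. Consequently
\begin{equation}\label{eq_error}
e_s\ceq\int_{\Omega_s}\big(M_s\mu-|M_sD_\H u|\big)\to0\qquad\text{as }s\to0.
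\end{equation}

\emph{Step 3: averaging over tilings.} For $p\in\Omega_s$ put
\[
F_s(p)\ceq k_{\ve s}(u,p\cdot\delta_s\C),\qquad g_s(p)\ceq G(u_{p,s}),
\]
and let both functions vanish outside $\Omega_s$. By~\eqref{eq_scaling} and integration by parts, for $p\in\Omega_s$ we have
\[
F_s(p)=s^{2n+1}k_\ve(u_{p,s},\C),\qquad|M_sD_\H u(p)|=s^{-1}V(u_{p,s}).
\]
Since $p\mapsto u_{p,s}\in L^1(\C)$ is continuous on $\Omega_s$, the functions $F_s$ and $g_s$ are Borel. The definition of $G$ gives $g_s|M_sD_\H u|\le s^{-2n-2}F_s$.

For each $w$, the $s$-cubes $\delta_s(w\cdot\gamma)\cdot\delta_s\C=\delta_s(w\cdot\gamma\cdot\C)$, $\gamma\in\Z^{2n+1}$, are disjoint. Admissible families of $\ve s$-cubes in those contained in $\Omega$ can therefore be merged, so that $\sum_\gamma F_s(\delta_s(w\cdot\gamma))\le k_{\ve s}(u)$. By~\eqref{eq_unfold} we get $s^{-2n-2}\int_{\H^n}F_s\le k_{\ve s}(u)$. Using~\eqref{eq_fubini} and $0\le g_s\le1$, we conclude that
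\begin{equation}\label{eq_lower}
\int_\Omega\int_\C\vp(w)\,g_s(q\cdot\delta_sw^{-1})\,dw\,d\mu(q)=\int_{\Omega_s}g_s\,M_s\mu\le\int_{\Omega_s}g_s|M_sD_\H u|+e_s\le k_{\ve s}(u)+e_s.
\end{equation}

\emph{Step 4: blow-up.} Let $q$ satisfy~\eqref{eq_blowup} and let $\vp(w)>0$. For small $s$ the point $p_s\ceq q\cdot\delta_sw^{-1}$ lies in $\Omega_s$, and $u_{p_s,s}=u_{q,s}\circ L$, where $L$ is the left translation by $w^{-1}$. Thus $\lambda_s(u_{p_s,s}-c)\to v\circ L$ in $L^1(\C)$. The limit is a model function of the same kind as $v$, and $w\in\spt|D_\H(v\circ L)|$. The invariance and lower semicontinuity of $G$, together with~\eqref{eq_G}, give
\[
\liminf_{s\to0}g_s(q\cdot\delta_sw^{-1})\ge G(v\circ L)\ge\theta(q).
\]
By Fatou's lemma in~\eqref{eq_lower} and by~\eqref{eq_error},
\[
\liminf_{r\to0}k_r(u)=\liminf_{s\to0}k_{\ve s}(u)\ge m\int_\Omega\theta\,d\mu.
\]
Since $\vp$ can be chosen with $m$ arbitrarily close to $1$, the proof is complete.
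\end{proof}

\end{document}
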